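\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\phe}{\varphi}
\newcommand{\td}{\tilde\delta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title[Toeplitz operators: sharp range and minimal smoothness]
{Toeplitz operators in strongly pseudoconvex domains: sharp range and minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly for which exponents $0<p,q<\infty$ and which weights the skew Carleson condition characterizes the positive Toeplitz operators between weighted Bergman spaces of a bounded strongly pseudoconvex domain. The boundary is only assumed to be of class $C^2$. Outside this range we find the conditions that take its place. They complete the description of continuity for all exponents in the unweighted case and, on smooth domains, for all weights when $p<q$. The main tool is that Fefferman's pointwise bound for the Bergman kernel remains true on $C^2$ domains.
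\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\subset\C^n$ be a domain, $\nu$ the Lebesgue measure and $\delta$ the Euclidean distance from $\de D$. For $0<p<\infty$ and $\alpha>-1$, the \emph{weighted Bergman space} $A^p(D,\alpha)$ consists of the holomorphic functions in $L^p(\delta^\alpha\nu)$. Its (quasi-)norm is denoted by $\|\cdot\|_{p,\alpha}$, and $A^p(D)=A^p(D,0)$. If $K_\beta$ is the reproducing kernel of $A^2(D,\beta)$, a finite positive Borel measure $\mu$ on $D$ gives rise to the \emph{Toeplitz operator}
\[
T^\beta_\mu f(z)=\int_D K_\beta(z,w)f(w)\,d\mu(w)\;,\qquad T_\mu=T^0_\mu\;.
\]
We say that $T^\beta_\mu\colon A^p(D,\alpha)\to A^q(D,\gamma)$ \emph{continuously} if the integral converges absolutely for all $z\in D$ and $f\in A^p(D,\alpha)$, and
\begin{equation}\label{eq:apriori}
\|T^\beta_\mu f\|_{q,\gamma}\le C_\mu\|f\|_{p,\alpha}\;.
\end{equation}

Answering a question of \v Cu\v ckovi\'c and McNeal \cite{CMc}, Abate, Raissy and Saracco \cite{ARS} proved the following for smooth strongly pseudoconvex domains and $1<p<q<\infty$: the operator $T_\mu$ maps $A^p(D)$ continuously into $A^q(D)$ if and only if the Kobayashi balls $B$ of a fixed radius satisfy $\mu(B)\le C\nu(B)^{1+1/p-1/q}$. To state the later extension of this result we put, once and for all,
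\[
N=n+1+\beta\;,\quad a=\frac{n+1+\alpha}{p}\;,\quad b=\frac{n+1+\gamma}{q}\;,\quad c=N-b\;,\quad
\frac1s=\max\Bigl\{0,\frac1q-\frac1p\Bigr\}\;.
\]
Thus $N>n$, $a>n/p$ and $b>n/q$. We write $p'$ for the conjugate exponent of $p$, with $p'=\infty$ when $p\le1$. Let $\tau=\delta^{-n-1}\nu$, and let $B_D(z,r)$ be the Kobayashi ball of center $z$ and radius $\frac12\log\frac{1+r}{1-r}$. Given $u\in\R$ and $0<v\le\infty$, we call $\mu$ a \emph{$(u,v)$-Carleson measure} if
\[
\|\mu\|_{u,v}=\bigl\|\delta^{-u}\mu\bigl(B_D(\cdot,r)\bigr)\bigr\|_{L^v(\tau)}<\infty
\]
for one, and hence every, $r\in(0,1)$. Such a measure is \emph{vanishing} if $v<\infty$, or if $v=\infty$ and $\delta^{-u}\mu(B_D(\cdot,r))$ tends to $0$ at $\de D$. These are the \emph{skew Carleson measures} of \cite{AMR}, indexed differently. The next theorem was obtained by Pau and Zhao \cite{PZ} in the ball, and by Abate, Mongodi and Raissy in general.

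\begin{theorem}[\cite{AMR}]\label{th:AMR}
Let $D\subset\subset\C^n$ be strongly pseudoconvex with $C^\infty$ boundary, and assume that
\begin{equation}\label{eq:AMR}
N>a+\frac n{p'}\qquad\text{and}\qquad c>\frac n{q'}\;.
\end{equation}
Then $T^\beta_\mu\colon A^p(D,\alpha)\to A^q(D,\gamma)$ continuously (respectively, compactly) if and only if $\mu$ is (respectively, vanishing) $(a+c,s)$-Carleson.
\end{theorem}

In the disk, S. Wang and Z. Wang \cite{WW} treated some cases excluded by \eqref{eq:AMR}, all with $p\le1\le q$ and $\beta=\gamma$. For other classes of domains see, e.g., \cite{KLT} and, for $A^2(D)$, \cite{COT}.

It is natural to ask how much of the hypotheses of Theorem~\ref{th:AMR} is really needed. We shall show that the first inequality in \eqref{eq:AMR} can be dropped, that the second can be weakened to an optimal one, and that two derivatives of the boundary are enough.

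\begin{theorem}\label{th:main}
Let $D\subset\subset\C^n$ be strongly pseudoconvex with $C^2$ boundary. Take $0<p,q<\infty$ and $\alpha,\beta,\gamma>-1$, and consider the condition
\begin{equation}\label{eq:range}
c>n\max\Bigl\{0,\,1-\frac1{\min\{p,q\}}\Bigr\}\;.
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{eq:range} holds, then for a finite positive Borel measure $\mu$ the following are equivalent:
\begin{itemize}
\item[(i)] $T^\beta_\mu\colon A^p(D,\alpha)\to A^q(D,\gamma)$ continuously (respectively, compactly);
\item[(ii)] $\mu$ is (respectively, vanishing) $(a+c,s)$-Carleson.
\end{itemize}
The norm of $T^\beta_\mu$ is comparable to $\|\mu\|_{a+c,s}$, and continuity already follows from \eqref{eq:apriori} for bounded holomorphic $f$.
\item[(b)] If \eqref{eq:range} fails, there is a finite $(a+c,s)$-Carleson measure for which \eqref{eq:apriori} is false, even for bounded holomorphic $f$.
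\end{itemize}
\end{theorem}

To describe what happens when \eqref{eq:range} fails we need some more notation. Let $\rho$ be a defining function of $D$, strictly plurisubharmonic near $\overline D$. Write $\rho_j=\de\rho/\de w_j$, and set
\begin{gather*}
e(z,w)=\Bigl|\sum_j\rho_j(w)(z_j-w_j)\Bigr|+|z-w|^2\;,\qquad d(z,w)=\delta(z)+\delta(w)+e(z,w)\;,\\
E(w,r)=\{z\in\C^n\mid e(z,w)<r\}\;,\qquad Q(w,r)=\{z\in D\mid d(z,w)\le r\}\;.
\end{gather*}
For a polynomial $P$ put $\|P\|_{w,r}=\sup_{E(w,r)}|P|$. Finally, let
\[
M=2a+4n\qquad\text{and}\qquad \Lambda G=\delta^{M-a}\,T^{M-n-1}_\mu G\;.
\]

\begin{theorem}\label{th:beyond}
Let $D$, $p$, $q$, $\alpha$, $\beta$, $\gamma$ be as in Theorem~\ref{th:main}. If $T^\beta_\mu\colon A^p(D,\alpha)\to A^q(D,\gamma)$ continuously, then $\mu$ is $(a,p')$-Carleson. Conversely, assume that $\mu$ is $(a,p')$-Carleson.
\begin{itemize}
\item[(i)] If $c<-n\max\bigl\{0,\frac1q-\frac1{\min\{p,1\}}\bigr\}$, then $T^\beta_\mu$ is continuous.
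\item[(ii)] If $c=0$, and $p<q$ or $p=q\le1$, then $T^\beta_\mu$ is continuous if and only if, for some $C$ and all $x\in\de D$ and $r>0$,
\begin{equation}\label{eq:log}
\|\Lambda1\|_{L^{p'}(Q(x,r),\tau)}\le C\bigl(\log(2+1/r)\bigr)^{-1/q}\;.
\end{equation}
\item[(iii)] If $c=0$ and $q=1<p$, then $T^\beta_\mu$ is continuous if and only if $G\cdot\Lambda1\in L^{p'}(\tau)$ for every Bloch function $G$, that is, for every holomorphic $G$ with $\delta|\nabla G|$ bounded.
\item[(iv)] If $0<c\le n/p'$, $p<q$ and $\de D$ is $C^\infty$, then $T^\beta_\mu$ is continuous if and only if, for some $C$, all $x\in\de D$, all $r>0$ and all holomorphic polynomials $P$ of degree less than $2n$,
\begin{equation}\label{eq:TP}
\mu\bigl(Q(x,r)\bigr)\le Cr^{a+c}\qquad\text{and}\qquad\|\Lambda P\|_{L^{p'}(Q(x,r),\tau)}\le Cr^c\|P\|_{x,r}\;.
\end{equation}
\end{itemize}
\end{theorem}

On smooth domains, Theorems~\ref{th:main} and~\ref{th:beyond} cover every choice of weights whenever the operator improves integrability, that is, whenever $p<q$. For the operator studied in \cite{ARS} they cover all exponents.

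\begin{corollary}\label{cor:unw}
Let $D\subset\subset\C^n$ be strongly pseudoconvex with $C^2$ boundary, and $0<p,q<\infty$. Then $T_\mu\colon A^p(D)\to A^q(D)$ continuously if and only if:
\begin{itemize}
\item[(i)] for $q>1$: $\mu$ is $\bigl((n+1)(1+\frac1p-\frac1q),s\bigr)$-Carleson;
\item[(ii)] for $q<1$: $\mu$ is $\bigl(\frac{n+1}p,p'\bigr)$-Carleson;
\item[(iii)] for $q=1$: $\mu$ is $\bigl(\frac{n+1}p,p'\bigr)$-Carleson, and moreover $\log(2+1/\delta)\,\Lambda1$ is bounded if $p\le1$, while $|\Lambda1|^{p'}\tau$ integrates the $p'$-th power of the modulus of every Bloch function if $p>1$.
\end{itemize}
\end{corollary}

In the disk, the case $p\le q=1$ corresponds to \cite[Theorem~1.1]{WW}, and the Carleson measures of the Bloch space are described in \cite{HZ}.

Our description is not complete for all weights when $q\le p$. If $1<q\le p$ and $0\le c\le n/q'$, or if $q<\min\{p,1\}$ and $-n(\frac1q-\frac1{\min\{p,1\}})\le c\le0$, we prove that the skew Carleson condition is not sufficient, but we do not give a replacement. We also do not know whether Theorem~\ref{th:beyond}.(iv) has an analogue for $C^2$ domains.

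The proofs in \cite{ARS,AMR} rest on the kernel expansions of Fefferman \cite{F} and Engli\v s \cite{E}. On $C^2$ domains, Lanzani and Stein \cite{LS} proved that the Bergman projection is bounded on $L^p$ for $1<p<\infty$. However, size estimates for the kernel have been regarded as unavailable there (see the introduction of \cite{HHLPW}), and the H\"older estimates of \cite{Li,Sh} need more than three derivatives of the boundary. Our main tool is the following result.

\begin{theorem}\label{th:kernel}
Let $D\subset\subset\C^n$ be strongly pseudoconvex with $C^2$ boundary, $\beta>-1$ and $0<\sigma<1$. Then there is $C>0$ such that for all $z,w\in D$
\[
|K_\beta(z,w)|\le\frac{C}{d(z,w)^{N}}\qquad\text{and}\qquad|\nabla_zK_\beta(z,w)|\le\frac{C}{\delta(z)^\sigma\,d(z,w)^{N+1-\sigma}}\;.
\]
\end{theorem}

The comparison of the Bergman kernel with an explicit, almost symmetric kernel goes back to Kerzman and Stein \cite{KS} and Ligocka \cite{Li}. The smoothing of the Levi polynomial with a small parameter is taken from \cite{LS}. What we add is that, after two integrations by parts, the comparison can be made for $\nabla K_\beta$. It then loses an arbitrarily small power of $\delta$, and this loss disappears on integrating along the normal.

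The paper is organized as follows. Section~2 contains geometric facts and integral estimates. In Section~3 we prove Theorem~\ref{th:kernel} and construct test functions. In Section~4 we derive Carleson conditions from mapping properties, and Section~5 completes the proofs of the results on Toeplitz operators.

\section{Preliminaries}

From now on $D$ is bounded and strongly pseudoconvex, with $C^2$ boundary. Our conventions are:
\begin{itemize}
\item $f\preceq g$ means $f\le Cg$, with $C$ independent of the points and radii involved, and $f\approx g$ means $f\preceq g\preceq f$;
\item $\nu_\beta=\delta^\beta\nu=\delta^N\tau$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\nu_\beta)$;
\item $K=K_\beta$, $K_z=K(\cdot,z)$, $T=T^\beta_\mu$, and $P_\beta$ is the orthogonal projection onto $A^2(D,\beta)$;
\item $R_0$ is the maximum of $d$ on $\overline D\times\overline D$;
\item $t_0>0$ is so small that $\delta$ is $C^2$ on $\{\delta\le t_0\}$ and the inner normals give $C^1$ coordinates there; for $\delta(z)\le t\le t_0$, we write $z^t$ for the point of the normal through $z$ with $\delta(z^t)=t$.
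\end{itemize}

Since $\de\rho$ is Lipschitz, $e$ and $d$ are symmetric and satisfy the triangle inequality, up to multiplicative constants. In particular $d(z^t,w)\approx d(z,w)+t$. The set $E(w,r)-w$ is convex and balanced, and for $0<\lambda\le1$
\begin{equation}\label{eq:dil}
E(w,\lambda^2r)-w\subset\lambda\bigl(E(w,r)-w\bigr)\subset E(w,\lambda r)-w\;.
\end{equation}
Near $\de D$, the set $E(w,r)$ is comparable to a polydisk with one radius $r$ and $n-1$ radii $\sqrt r$. Using $\rho$ as a coordinate we get
\begin{equation}\label{eq:vol}
\int_{Q(w,r)}\delta^u\,d\tau\preceq r^u\qquad(u>n)\;.
\end{equation}

\begin{lemma}\label{lm:int}
Let $u>n$.
\begin{itemize}
\item[(i)] The integral $\int_D\delta^u\,d(\cdot,w)^{-v}\,d\tau$ is $\preceq\delta(w)^{u-v}$ if $v>u$, is $\preceq\log(2+1/\delta(w))$ if $v=u$, and is $\preceq1$ if $v<u$.
\item[(ii)] If $0\le v_1<u<v$, then $\int_D\delta^u\,d(\cdot,z)^{-v}d(\cdot,w)^{-v_1}\,d\tau\preceq\delta(z)^{u-v}d(z,w)^{-v_1}$.
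\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:vol} to the dyadic shells of $d(\cdot,w)\ge\delta(w)$. For (ii), let $R=d(z,w)$ and let $\eps$ be small. Outside $Q(w,\eps R)$ we use (i). On $Q(w,\eps R)$ we have $d(\cdot,z)\succeq R$, so \eqref{eq:vol} gives the bound $R^{u-v-v_1}\le\delta(z)^{u-v}R^{-v_1}$.
\end{proof}

We recall the shape of Kobayashi balls in $C^2$ domains (\cite{BB}; see \cite[Section~2]{HHLPW}). For each $r\in(0,1)$ there is $\eps_r>0$ such that $E(z,\eps_r\delta(z))\subset B_D(z,r)$, and $d(z,w)\approx\delta(z)\approx\delta(w)$ for $w\in B_D(z,r)$. Hence $\tau(B_D(z,r))\approx1$.

A maximal separated set therefore gives a sequence $\{\zeta_k\}$ such that the balls $B_k=B_D(\zeta_k,1/2)$ cover $D$, and for each $r<1$ the balls $B_D(\zeta_k,r)$ have bounded overlap. Put $\delta_k=\delta(\zeta_k)$. On $B_k$ the functions $\delta$ and $d(\cdot,w)$ are comparable to their values at $\zeta_k$, so we may pass freely between sums and $\tau$-integrals of their powers. The submean inequality gives, for holomorphic $f$,
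\begin{equation}\label{eq:disc}
\|f\|_{p,\alpha}=\|\delta^af\|_{L^p(\tau)}\approx\Bigl\|\Bigl(\delta_k^a\sup_{B_k}|f|\Bigr)_k\Bigr\|_{\ell^p}\;;
\end{equation}
in particular $|f|\preceq\|f\|_{p,\alpha}\delta^{-a}$. A covering argument gives $\|\mu\|_{u,v}\approx\|(\delta_k^{-u}\mu(B_k))_k\|_{\ell^v}$.

We shall often use the kernels
\[
\Gamma_{u,v}(z,w)=\frac{\delta(z)^u\delta(w)^v}{d(z,w)^{u+v}}\;,
\]
and we denote the matrix $\bigl(\Gamma_{u,v}(\zeta_j,\zeta_k)\bigr)$ by the same symbol. The next lemma is a Schur test of the type used in \cite{Z}.

\begin{lemma}\label{lm:schur}
Let $0<p\le q\le\infty$, $u>n/q$ and $v>n/p'$. Then $\Gamma_{u,v}$ is bounded from $\ell^p$ to $\ell^q$ and, if $p\ge1$, from $L^p(\tau)$ to $L^q(\tau)$.
\end{lemma}

\begin{proof}
For small $\eps>0$, write $\Gamma_{u,v}$ as the entrywise product of $\Gamma_{u-\eps,\eps}$ and $\Gamma_{\eps,v-\eps}$. By Lemma~\ref{lm:int}, the columns of the first factor are bounded in $\ell^q$ and the rows of the second are bounded in $\ell^{p'}$. H\"older's inequality, or the inclusion $\ell^p\subset\ell^1$ when $p\le1$, gives
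\[
|(\Gamma_{u,v}x)_j|\preceq\bigl\|\bigl(\Gamma_{u-\eps,\eps}(\zeta_j,\zeta_k)x_k\bigr)_k\bigr\|_{\ell^p}\;.
\]
Minkowski's inequality with exponent $q/p$ finishes the proof. The continuous version follows from the discrete one.
\end{proof}

\section{The Bergman kernel}

We begin with the support function of \cite{LS}. Given a small $\eta>0$, choose smooth functions $\rho^\eta_{jk}$ within $\eta$ of $\de^2\rho/\de w_j\de w_k$ on $\overline D$. Let $r_0>0$ be small and independent of $\eta$. Let $\vartheta$ be a smooth cut-off function of $|z-w|$, equal to $1$ for $|z-w|\le r_0/2$ and to $0$ for $|z-w|\ge r_0$. Put
\begin{gather*}
\xi_j(z,w)=\vartheta\Bigl(\rho_j(w)+\frac12\sum_k\rho^\eta_{jk}(w)(z_k-w_k)\Bigr)+(1-\vartheta)(\bar w_j-\bar z_j)\;,\\
g(z,w)=-\rho(w)+\sum_j\xi_j(z,w)(w_j-z_j)\;.
\end{gather*}
The function $g$ is $C^1$ in $w$, smooth in $z$, and holomorphic in $z$ for $|z-w|<r_0/2$. Taylor's formula for $\rho$ and $\de\rho$ gives on $\overline D\times\overline D$, with constants independent of $\eta$,
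\begin{gather}
\operatorname{Re}g(z,w)\succeq\delta(z)+\delta(w)+|z-w|^2\;,\qquad|g|\approx d\;,\label{eq:g1}\\
|g(z,w)-\overline{g(w,z)}|\le\bigl(C\eta+o(1)\bigr)|z-w|^2\;.\label{eq:g2}
\end{gather}
Here and below, $o(1)$ tends to $0$ uniformly as $|z-w|\to0$, for fixed $\eta$. Moreover, there is a pseudoconvex neighborhood $D'=\{\rho<\eps\}$ of $\overline D$ such that $\operatorname{Re}g(z,w)\succeq1$ for $z\in D'$, $w\in\overline D$ and $|z-w|\ge r_0/4$.

\begin{lemma}\label{lm:repr}
\emph{(i)} Let $L>n+1$. There is a continuous function $J$ on $\overline D\times\overline D$, with $J(z,z)$ independent of $\eta$, such that every $G\in A^1(D,L-n-2)$ satisfies
\[
G(z)=\int_DG(w)\,\frac{J(z,w)\,|\rho(w)|^{L-n-1}}{g(z,w)^L}\,d\nu(w)\;.
\]
\emph{(ii)} Let $L>0$. For each $z\in D$ there is $u_z\in C^\infty(D')$, holomorphic on $\{\zeta\in D'\mid|\zeta-z|<r_0/2\}$, such that $H_z=g(\cdot,z)^{-L}+u_z$ is holomorphic on $D$. On compact subsets of $D'$, all derivatives of $u_z$ are bounded uniformly in $z$.
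\end{lemma}

\begin{proof}
(i) We use the formula of Berndtsson and Andersson \cite{BA}. Let $\Omega\ni z$ be a bounded $C^1$ domain, and let $\varkappa=\sum\varkappa_j\,dw_j$ be of class $C^1$ on $\overline\Omega$. Put $X=1+\sum\varkappa_j(z_j-w_j)$, and let $\Psi$ be holomorphic near the range of $X$, with $\Psi(1)=1$. Then for $G$ holomorphic near $\overline\Omega$,
\[
G(z)=c_n\int_\Omega G\,\Psi^{(n)}(X)(\bar\de\varkappa)^n+\sum_{k<n}\int_{\de\Omega}G\,\Psi^{(k)}(X)(\bar\de\varkappa)^k\wedge\omega_k\;,
\]
where the $\omega_k$ are fixed smooth forms on $\C^n\setminus\{z\}$.

Take $\Omega=\{\rho<-t\}$, $\xi=\sum\xi_j\,dw_j$, $\varkappa=\xi/\rho$ and $\Psi(X)=X^{n-L}$. Then $X=g/|\rho|$ and $(\bar\de\varkappa)^k=O(|\rho|^{-k-1})$. The boundary terms are thus $O\bigl(t^{L-n-1}\int_{\de\Omega}|G|\bigr)$, and they tend to $0$ along a sequence $t\to0$. We obtain the stated formula, where $J\,d\nu$ is a constant multiple of $|\rho|(\bar\de\xi)^n+n\,\bar\de\rho\wedge\xi\wedge(\bar\de\xi)^{n-1}$. At $w=z$ we have $\xi=\de\rho$ and $\bar\de\xi=\bar\de\de\rho$, so $J(z,z)$ does not depend on $\eta$.

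(ii) Extend the form $\bar\de\bigl(g(\cdot,z)^{-L}\bigr)$ by $0$ on $\{|\zeta-z|<r_0/2\}$. It is then smooth and closed on $D'$, with bounds uniform in $z$. Now apply H\"ormander's theorem on $D'$ and interior elliptic estimates.
\end{proof}

Let $\td\in C^2(\overline D)$ be positive on $D$ and equal to $\delta$ near $\de D$. Put $\td_j=\de\td/\de\zeta_j$ and $Z=4\sum\overline{\td_j}\,\de/\de\zeta_j$, so that $Z\td=1$ near $\de D$. Suppose that $V$ is a complex vector field with coefficients in $C^1(\overline D)$, that $\omega>-1$, that $u\in C^1(D)\cap L^1(\nu_\omega)$, and that $Vu\in L^1(\nu_{\omega+1})$. Then
\begin{equation}\label{eq:parts}
(\omega+1)\int_Du\,(V\td)\,\td^\omega\,d\nu=-\int_D(Vu+u\operatorname{div}V)\,\td^{\omega+1}\,d\nu\;,
\end{equation}
because the boundary terms on $\{\delta=t\}$ tend to $0$ along a sequence $t\to0$.

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
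Fix $w\in D$ and put $F=K_w$. Then $F\in L^1(\nu_\beta)$, and $|\nabla F|\in L^1(\nu_{\beta+1})$ by Cauchy's estimates. For $i=1,2$ set
\[
\cP_iu(z)=\int_D\frac{u(\zeta)}{d(\zeta,z)^{N+i}}\,d\nu_{\beta+i}(\zeta)\;.
\]
Cauchy's estimates also give
\begin{equation}\label{eq:cauchy}
\int_D|\nabla F|\,d\nu_{\beta+2}\preceq\int_D\frac{|\nabla F|}{d(\cdot,z)^{N+1}}\,d\nu_{\beta+2}\preceq\cP_1|F|(z)\;.
\end{equation}
Below, no constant depends on $w$, and $C$ does not depend on $\eta$.

\smallskip
\emph{Step 1: two integrations by parts.} Fix $z\in D$ and $j$. Let $H=H_z$ be given by Lemma~\ref{lm:repr}.(ii) with $L=N+1$, and consider the $(1,0)$ vector field
\[
V=\frac{\de}{\de\zeta_j}+\bigl(\td_j(z)-\td_j(\zeta)\bigr)Z\;.
\]
Its coefficients are bounded in $C^1(\overline D)$, and near $\de D$ the function $V\td$ equals the constant $\td_j(z)$. Applying \eqref{eq:parts} to $u=F\overline H$ with $\omega=\beta$, we get
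\[
\int_DVF\,\overline H\,\td^{\beta+1}\,d\nu=-(\beta+1)\td_j(z)\langle F,H\rangle+O\Bigl(\int_D|FH|\,d\nu_{\beta+1}\Bigr)\;.
\]
Next we apply \eqref{eq:parts} to $u=VF\,\overline H$, with the field $\overline Z$ and $\omega=\beta+1$. Since $\overline Z$ annihilates the derivatives of $F$,
\[
\int_DVF\,\overline H\,\td^{\beta+1}\,d\nu=-\frac1{\beta+2}\int_DVF\,\overline{ZH}\,\td^{\beta+2}\,d\nu+O\Bigl(\int_D|\nabla F||H|\,d\nu_{\beta+2}\Bigr)\;.
\]
Now $\langle F,H\rangle=\overline{H(w)}$ and $|H|\le C_\eta\,d(\cdot,z)^{-N-1}$. By \eqref{eq:cauchy}, therefore,
\begin{equation}\label{eq:step1}
\Bigl|\int_DVF\,\overline{ZH}\,\td^{\beta+2}\,d\nu\Bigr|\le C_\eta\bigl(d(z,w)^{-N-1}+\cP_1|F|(z)\bigr)\;.
\end{equation}

\smallskip
\emph{Step 2: comparison with the reproducing formula.} Let $z$ be near $\de D$, so that $|Z\rho(z)|\approx1$. We have
\[
ZH(\zeta)=(N+1)\bigl(Z\rho(z)+o(1)\bigr)g(\zeta,z)^{-N-2}+O(1)\;.
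\]
Put
\[
\theta(z)=\frac{J(z,z)}{(N+1)\overline{Z\rho(z)}}\Bigl(\frac{|\rho(z)|}{\td(z)}\Bigr)^{\beta+2}\;,
\]
which is bounded independently of $\eta$. Both $J$ and $|\rho|/\td$ are uniformly continuous, and $o(1)\,d^{-N-2}\le\eta\,d^{-N-2}+C_\eta$ because $d(\zeta,z)\ge|\zeta-z|^2$. Hence \eqref{eq:g1} and \eqref{eq:g2} give
\[
\Bigl|\frac{J(z,\zeta)|\rho(\zeta)|^{\beta+2}}{g(z,\zeta)^{N+2}}-\theta(z)\overline{ZH(\zeta)}\,\td(\zeta)^{\beta+2}\Bigr|\le\Bigl(\frac{C\eta}{d(\zeta,z)^{N+2}}+C_\eta\Bigr)\delta(\zeta)^{\beta+2}\;.
\]
Similarly, $|VF-\de F/\de\zeta_j|\preceq|\zeta-z||\nabla F|$ and $|\zeta-z||ZH|\le\eta\,d^{-N-2}+C_\eta$. We now reproduce $\de F/\de\zeta_j$ at $z$ by Lemma~\ref{lm:repr}.(i) with $L=N+2$. Using \eqref{eq:cauchy} and \eqref{eq:step1}, we obtain
\begin{equation}\label{eq:key}
|\nabla F|\le C\eta\,\cP_2|\nabla F|+C_\eta\bigl(d(\cdot,w)^{-N-1}+\cP_1|F|\bigr)
\end{equation}
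near $\de D$. On the remaining compact set we have $|\nabla F|\preceq\cP_1|F|$, so \eqref{eq:key} holds on all of $D$.

\smallskip
\emph{Step 3: iteration.} For $0<t\le t_0$ put $\cH u(\zeta)=\int_{\delta(\zeta)}^tu(\zeta^y)\,dy$ if $\delta(\zeta)<t$, and $\cH u(\zeta)=0$ otherwise. Let $m(w)=\sup_{\delta\ge t}|F|$, so that $|F|\le m(w)+\cH|\nabla F|$. Set
\[
W=\delta^{-\sigma}d(\cdot,w)^{-N-1+\sigma}\;.
\]
Since $d(\cdot,w)^{-N-1}\le W$ and $\cP_11\preceq\delta^{-\sigma}\preceq W$, inequality \eqref{eq:key} yields
\begin{equation}\label{eq:iter}
|\nabla F|\le C'_\eta\bigl(1+m(w)\bigr)W+\mathcal T|\nabla F|\;,\qquad\mathcal T=C\eta\,\cP_2+C_\eta\,\cP_1\cH\;.
\end{equation}
Lemma~\ref{lm:int}.(ii) gives $\cP_2W\preceq W$. From $d(\zeta^y,w)\approx d(\zeta,w)+y$ we get $\cH W\preceq d(\cdot,w)^{-N}$. As $\cH W$ vanishes on $\{\delta\ge t\}$, the same lemma gives
\[
\cP_1\cH W\preceq t^\sigma\cP_1\bigl(\delta^{-\sigma}d(\cdot,w)^{-N}\bigr)\preceq t^\sigma W\;.
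\]
By Fubini's theorem and Lemma~\ref{lm:int}.(i), $\cP_2$ is bounded on $L^1(\nu_{\beta+1})$, and for $u\ge0$
\[
\int_D\cP_1\cH u\,d\nu_{\beta+1}\preceq\int_D\cH u\,d\nu_{\beta+1/2}\le t^{1/2}\int_D\cH u\,d\nu_\beta\preceq t^{1/2}\int_Du\,d\nu_{\beta+1}\;.
\]
We can therefore choose first $\eta$ and then $t$, independently of $w$, so that $\mathcal TW\le W/2$ and $\mathcal T$ has norm at most $1/2$ on $L^1(\nu_{\beta+1})$. Iterating \eqref{eq:iter}, we find
\[
|\nabla F|\preceq\bigl(1+m(w)\bigr)W\qquad\text{and hence}\qquad|F|\preceq\bigl(1+m(w)\bigr)d(\cdot,w)^{-N}\;.
\]

It remains to bound $m$. It is bounded on the compact set $\{\delta\ge t\}$, because $K$ is continuous on $D\times D$. The last estimate then shows that $K$ is bounded on $D\times\{\delta\ge t\}$. Since $|K(z,w)|=|K(w,z)|$, this says that $m$ is bounded on $D$.
\end{proof}

From now on the function $g$ is fixed.

\begin{lemma}\label{lm:holder}
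If $0<\kappa\le1/4$, then
\[
|K(z,w)-K(z,\zeta)|\preceq d(w,\zeta)^\kappa\bigl(d(z,w)^{-N-\kappa}+d(z,\zeta)^{-N-\kappa}\bigr)\;.
\]
\end{lemma}

\begin{proof}
Put $R=d(z,\zeta)$ and $r=d(w,\zeta)$. Unless $r/R$ is small, the size estimate suffices. If $r/R$ is small, let $t=\sqrt{rR}$. By the gradient estimate with $\sigma=1/2$, replacing $w$ and $\zeta$ by $w^t$ and $\zeta^t$ changes $K_z$ by $O(R^{-N}(r/R)^{1/4})$.

Since $\nabla\delta$ is Lipschitz, $w^t-\zeta^t=w-\zeta+O(r+t\sqrt r)$, and so $e(w^t,\zeta^t)\preceq t(r/R)^{1/2}$. On $E(\zeta^t,\eps t)\subset D$ we have $|K_z|\preceq R^{-N}$. The Schwarz lemma and \eqref{eq:dil} now give $|K_z(w^t)-K_z(\zeta^t)|\preceq R^{-N}(r/R)^{1/4}$.
\end{proof}

We turn to test functions. Put $Q_z=Q(z,C_0\delta(z))$, where $C_0$ is so large that the following hold:
\begin{itemize}
\item $B_D(z,1/2)\subset Q_z$ for all $z\in D$;
\item whenever $w\in\overline D$ and $\delta(w)\le r\le R_0$ with $r>0$, there is $z$ with $\delta(z)\approx r$ and $Q(w,2r)\subset Q_z$ (for $r\le t_0$ take $z=w^r$).
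\end{itemize}
Fix an exponent $L$, as large as we wish in terms of the parameters. Let $\chi_z=\delta(z)^LH_z$, with $H_z$ as in Lemma~\ref{lm:repr}.(ii), if $\delta(z)$ is small enough, and let $\chi_z=1$ otherwise. Then on $D$
\begin{equation}\label{eq:chi}
|\nabla^j\chi_z|\preceq\delta(z)^L\,d(\cdot,z)^{-L-j}\quad(j\ge0)\;,\qquad\text{and}\qquad\|\chi_z\|_{p,\alpha}\preceq\delta(z)^a\;.
\end{equation}
If $w\in Q_z$, then $g(\cdot,z)$ varies by $O(\sqrt\eps\,\delta(z))$ on $E(w,\eps\delta(z))$. By \eqref{eq:g1}, for a small fixed $\eps$,
\begin{equation}\label{eq:chilow}
\chi_z\text{ is holomorphic and }|\chi_z|\approx1\text{ on }E\bigl(w,\eps\delta(z)\bigr)\text{, for all }w\in Q_z\;.
\end{equation}

The next lemma is a weighted version of a device of Bell \cite{Be}.

\begin{lemma}\label{lm:bell}
Let $k=1$, or let $k\ge1$ and $\de D$ be $C^\infty$. Every $G\in A^2(D,\beta)$ can be written as $G=P_\beta\psi$ with $|\psi|\preceq\delta^k\sum_{j\le k}|\nabla^jG|$. If moreover $G\in C^k(\overline D)$ and $f\in L^1(\mu)$, then
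\begin{equation}\label{eq:pair}
\int_Df\,\overline G\,d\mu=\int_DTf\,\overline\psi\,d\nu_\beta\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $G(w)=\langle G,K_w\rangle$, and apply \eqref{eq:parts} $k$ times with $V=Z$, which annihilates $\overline{K_w}$. The terms supported away from $\de D$ already have the required size. Formula \eqref{eq:pair} follows from Fubini's theorem, since $\int_D|K_w|\,d\nu_{\beta+1}\preceq1$.
\end{proof}

Let $\psi_z$ be associated to $\chi_z$ by this lemma with $k=1$. Then
\begin{equation}\label{eq:psi}
|\psi_z|\preceq\delta\cdot\delta(z)^L\,d(\cdot,z)^{-L-1}\qquad\text{and}\qquad\int_D|\psi_z|\,d\nu_\beta\preceq\delta(z)^N\;.
\end{equation}
For $0<\lambda<1$ put $\Omega_{z,\lambda}=\{\zeta\in Q(z,\delta(z)/\lambda)\mid\delta(\zeta)\ge\lambda\delta(z)\}$. Outside this set we have $|\psi_z|\preceq\lambda^{1/2}\delta^{1/2}\delta(z)^{L-1/2}d(\cdot,z)^{-L}$. So Theorem~\ref{th:kernel} and Lemma~\ref{lm:int}.(ii) give
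\begin{equation}\label{eq:tail}
\int_{D\setminus\Omega_{z,\lambda}}|K_w||\psi_z|\,d\nu_\beta\le C\lambda^{1/2}\qquad\text{for all }z,w\in D\;.
\end{equation}

\begin{lemma}\label{lm:lower}
\emph{(i)} There is a finite set $Y\subset D$ such that $\sum_{z\in Y}|K(z,w)|\succeq1$ for all $w\in D$.

\emph{(ii)} If $c=0$, $r$ is small and $\delta(w)\le r$, then $\int_{\{\delta\ge r\}}|K_w|^q\,d\nu_\gamma\succeq\log(1/r)$.
\end{lemma}

\begin{proof}
Given $\delta(w)\le R\le R_0$, choose $z$ with $\delta(z)\approx R$ and $w\in Q_z$. By \eqref{eq:chilow}, \eqref{eq:psi} and \eqref{eq:tail},
\[
1\preceq|\chi_z(w)|=|\langle\psi_z,K_w\rangle|\le C\lambda^{1/2}+CR^N\sup_{\Omega_{z,\lambda}}|K_w|\;.
\]
Fixing $\lambda$ small, we find a point $\zeta$ with $\delta(\zeta)\approx R$ and $|K(\zeta,w)|\succeq R^{-N}$.

For (i), take $R=R_0$ and use that the functions $K_w$ are equicontinuous on compact sets. For (ii), the submean inequality and $b=N$ give $\int_{B_D(\zeta,1/2)}|K_w|^q\,d\nu_\gamma\succeq1$. We then sum over $R=C_1^ir\le R_0$, $i\ge1$, with $C_1$ so large that these balls are disjoint and contained in $\{\delta\ge r\}$.
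\end{proof}

\section{Carleson measures}

Write $\chi_k=\chi_{\zeta_k}$. Following Luecking \cite{Lu}, we test on random sums. Given a finitely supported sequence $x$ and signs $\eps_k=\pm1$, Lemma~\ref{lm:schur} for $\Gamma_{a,L-a}$ gives
\begin{equation}\label{eq:random}
f=\sum_k\eps_kx_k\delta_k^{-a}\chi_k\;,\qquad\|f\|_{p,\alpha}\preceq\|x\|_{\ell^p}\;.
\end{equation}
If $\mathbb E$ denotes the average over the signs, then for all complex numbers $u_k$ and all $q>0$
\begin{equation}\label{eq:signs}
\mathbb E\Bigl|\sum_k\eps_ku_k\Bigr|^q\ge\frac12\max_k|u_k|^q\;.
\end{equation}

On smooth domains, the equivalence of (ii) and (iii) below is contained in \cite{HLZ}.

\begin{proposition}\label{pr:L1}
The following are equivalent:
\begin{itemize}
\item[(i)] the integral defining $Tf(z)$ converges absolutely for all $z\in D$ and $f\in A^p(D,\alpha)$;
\item[(ii)] $\int_D|f|\,d\mu\preceq\|f\|_{p,\alpha}$ for all bounded holomorphic $f$;
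\item[(iii)] $\mu$ is $(a,p')$-Carleson.
\end{itemize}
When they hold, $A^p(D,\alpha)\hookrightarrow L^1(\mu)$ continuously.
\end{proposition}

\begin{proof}
(i)$\Longrightarrow$(ii). Lemma~\ref{lm:lower}.(i) gives $A^p(D,\alpha)\subset L^1(\mu)$, and the closed graph theorem applies.

(ii)$\Longrightarrow$(iii). Take $f$ as in \eqref{eq:random}. By \eqref{eq:chilow}, \eqref{eq:signs} and the bounded overlap of the $B_k$,
\[
\sum_k|x_k|\delta_k^{-a}\mu(B_k)\preceq\mathbb E\int_D|f|\,d\mu\preceq\|x\|_{\ell^p}\;.
\]

(iii)$\Longrightarrow$(i). The inclusion in $L^1(\mu)$ follows from \eqref{eq:disc} and H\"older's inequality, and $K(z,\cdot)$ is bounded.
\end{proof}

In the next proof, an absorption argument replaces the duality between Bergman spaces. This is why no relation between $N$ and $a$ is needed.

\begin{proposition}\label{pr:nec}
Assume that \eqref{eq:apriori} holds for all bounded holomorphic $f$.
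\begin{itemize}
\item[(i)] If $a+c>0$, then $\mu(Q(w,r))\preceq C_\mu r^{a+c}$ for all $w\in\overline D$ and $r>0$. In particular $\|\mu\|_{a+c,\infty}\preceq C_\mu$.
\item[(ii)] If $q<p$ and $c>n/q'$, then $\|\mu\|_{a+c,s}\preceq C_\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:chilow} and \eqref{eq:pair},
\[
\mu(Q_z)\preceq\int_D|\chi_z|^2\,d\mu=\int_DT\chi_z\,\overline{\psi_z}\,d\nu_\beta\;.
\]
On $\Omega_{z,\lambda}$ we use $|T\chi_z|\preceq\|T\chi_z\|_{q,\gamma}\delta^{-b}$ and \eqref{eq:psi}. On its complement we use Fubini's theorem and \eqref{eq:tail}. The result is
\begin{equation}\label{eq:absorb}
\mu(Q_z)\le C_\lambda\,\delta(z)^c\|T\chi_z\|_{q,\gamma}+C\lambda^{1/2}\int_D|\chi_z|\,d\mu\;.
\end{equation}
Since $\mu$ is finite, $S_t=\sup_z\mu(Q_z)(\delta(z)+t)^{-a-c}$ is finite for each $t>0$. As $L>a+c$,
\begin{equation}\label{eq:shell}
\int_D|\chi_z|\,d\mu\preceq\sum_{i\ge0}2^{-iL}\mu\bigl(Q(z,2^i\delta(z))\bigr)\preceq S_t\,(\delta(z)+t)^{a+c}\;.
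\end{equation}
Together with \eqref{eq:chi}, this gives $S_t\le C_\lambda C_\mu+C\lambda^{1/2}S_t$, with constants independent of $t$. Now choose $\lambda$ small and let $t\to0$.

(ii) Take $f$ as in \eqref{eq:random}, and put $I_k=\delta_k^{-c}\int_Df\,\overline{\chi_k}\,d\mu$. By \eqref{eq:pair} and \eqref{eq:psi},
\[
|I_k|\preceq\sum_j\Gamma_{L-c,c+1}(\zeta_k,\zeta_j)\,\delta_j^b\sup_{B_j}|Tf|\;.
\]
Lemma~\ref{lm:schur} then gives $\|I\|_{\ell^q}\preceq\|Tf\|_{q,\gamma}\preceq C_\mu\|x\|_{\ell^p}$. On the other hand, \eqref{eq:signs} gives $\mathbb E|I_k|^q\succeq\bigl(|x_k|\delta_k^{-a-c}\mu(B_k)\bigr)^q$. So the sequence $(\delta_k^{-a-c}\mu(B_k))$ multiplies $\ell^p$ into $\ell^q$ with norm $\preceq C_\mu$, and this is the assertion.
\end{proof}

\section{Toeplitz operators}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $p_0=\min\{p,q\}$, so that \eqref{eq:range} reads $c>n/p_0'$.

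\smallskip
(a) Let $x_k=\delta_k^a\sup_{B_k}|f|$ and $m_k=\delta_k^{-a-c}\mu(B_k)$. By Theorem~\ref{th:kernel}, for $z\in B_j$,
\[
\delta_j^b\int_D|K(z,w)f(w)|\,d\mu(w)\preceq\sum_k\Gamma_{b,c}(\zeta_j,\zeta_k)\,m_kx_k\;.
\]
We have $\|mx\|_{\ell^{p_0}}\le\|m\|_{\ell^s}\|x\|_{\ell^p}$, and $\Gamma_{b,c}$ maps $\ell^{p_0}$ to $\ell^q$ by Lemma~\ref{lm:schur}. Hence $\|T\|\preceq\|\mu\|_{a+c,s}$. The converse inequality is Proposition~\ref{pr:nec}, which only uses bounded functions.

Suppose that $\mu$ is vanishing. By the norm estimate, $T$ is the norm limit, as $t\to0$, of the operators associated to the restrictions of $\mu$ to $\{\delta\ge t\}$. These are compact by Montel's theorem, so $T$ is compact.

Conversely, suppose that $T$ is compact. There is something to prove only when $p\le q$. The functions $f_z=\delta(z)^{-a}\chi_z$ are bounded in $A^p(D,\alpha)$. By \eqref{eq:shell} with $t\to0$, we have $\int_D|f_z|\,d\mu\preceq\delta(z)^c$, so $Tf_z\to0$ pointwise as $z\to\de D$. Compactness gives $\|Tf_z\|_{q,\gamma}\to0$, and then \eqref{eq:absorb} yields
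\[
\limsup_{z\to\de D}\delta(z)^{-a-c}\mu(Q_z)\preceq\lambda^{1/2}
\]
for every $\lambda$. Thus $\mu$ is vanishing.

\smallskip
(b) For a finite measure $\mu$ and $u\in L^\infty(\mu)$, let $\mathcal N(u)\in[0,\infty]$ be the best constant in \eqref{eq:apriori} for the measure $u\mu$ and bounded $f$. The function $\mathcal N$ is homogeneous, is subadditive up to a constant, and is lower semicontinuous by Fatou's lemma. If it is unbounded on the unit ball, then by Baire's theorem it is infinite at some $u$, and hence at some $u\ge0$. It therefore suffices to find a finite $(a+c,s)$-Carleson measure for which $\mathcal N$ is unbounded on the unit ball. We write $[w]$ for the unit mass at $w$.

Assume first that $p_0>1$ and $c\le n/p_0'$. Put
\[
y_k=\Bigl(\frac{\delta_k^n}{\log(2+1/\delta_k)}\Bigr)^{1/p'}\qquad\text{and}\qquad\mu=\sum_ky_k\delta_k^a\,[\zeta_k]\;.
\]
The measure $\mu$ is finite, because $a+n/p'>n$. Since $1/p'-1/p_0'=1/s$, we have $y_k\delta_k^{-c}\preceq\delta_k^{n/s}(\log(2+1/\delta_k))^{-1/p'}$. This sequence is in $\ell^s$ because $s>p'$, so $\mu$ is $(a+c,s)$-Carleson. It is not $(a,p')$-Carleson, because $y\notin\ell^{p'}$.

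Suppose $\mathcal N$ were bounded on the unit ball. Choosing $u$ unimodular with $uK(z,\cdot)f\ge0$, we would get $\int_D|K(z,\cdot)f|\,d\mu\le C_z\|f\|_{p,\alpha}$ for all $z$ and all bounded $f$. This contradicts Lemma~\ref{lm:lower}.(i) and Proposition~\ref{pr:L1}.

Assume now that $p_0\le1$ and $c\le0$. Testing on $\chi_w$ shows that the constant in \eqref{eq:apriori} for $[w]$ is $\succeq\delta(w)^{-a}\|K_w\|_{q,\gamma}$. On the other hand, $1+\|[w]\|_{a+c,s}\approx1+\delta(w)^{-a-c}$. The ratio of these two quantities tends to infinity as $w\to\de D$, by Lemma~\ref{lm:lower}.(i) if $c<0$ and by Lemma~\ref{lm:lower}.(ii) if $c=0$. So there are point masses $\mu_i$, at distinct points, with $\mu_i(D)+\|\mu_i\|_{a+c,s}\le1$ and with constants at least $4^i$. Take $\mu=\sum2^{-i}\mu_i$.
\end{proof}

For Theorem~\ref{th:beyond} we need one more lemma. Its proof adapts Hedberg's method \cite{He} of splitting a potential at an optimal scale. Put $r_i=2^{-i}R_0$ for $i\ge0$.

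\begin{lemma}\label{lm:hedberg}
Let $1<p<q<\infty$ and $b>n/q$. Let $\Phi_i\ge0$ be measurable functions on $D$, and put $U_i=(\sum_{l\le i}\Phi_l^q)^{1/q}$. Assume that $\|U_i\|_{L^{p'}(Q(z,r_i),\tau)}\preceq1$ for all $z\in D$ and $i\ge0$. Then the kernel
\[
k(z,\zeta)=(\delta(z)/r_i)^b\,\Phi_i(\zeta)\qquad\text{for }r_{i+1}<d(\zeta,z)\le r_i
\]
defines a bounded operator from $L^p(\tau)$ to $L^q(\tau)$.
\end{lemma}

\begin{proof}
We estimate the adjoint. Take $h\ge0$ of norm $1$ in $L^{q'}(\tau)$, and $\eps>0$ with $b-\eps>n/q$. Put
\[
G_i(\zeta)=\int_{r_{i+1}<d(\zeta,z)\le r_i}h(z)^{q'}\Bigl(\frac{\delta(z)}{r_i}\Bigr)^{\eps q'}d\tau(z)\;,\qquad X=\Bigl(\sum_iG_iU_i^{p'}\Bigr)^{1/p'}\;.
\]
Then $\sum_iG_i\le1$. By H\"older's inequality and \eqref{eq:vol},
\[
\int_Dk(z,\zeta)h(z)\,d\tau(z)\preceq\sum_iG_i(\zeta)^{1/q'}\Phi_i(\zeta)\;.
\]
Fix $\zeta$ and $l\in\mathbb Z$. By H\"older's inequality, the indices $i$ with $2^l<U_i(\zeta)\le2^{l+1}$ contribute to this sum at most
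\[
2^{l+1}\min\bigl\{1,(2^{-l}X(\zeta))^{p'/q'}\bigr\}\;.
\]
Since $p'>q'$, the sum over $l$ is $\preceq X(\zeta)$. Finally,
\[
\int_DX^{p'}d\tau\le\int_Dh(z)^{q'}\sum_{r_i\ge\delta(z)}\Bigl(\frac{\delta(z)}{r_i}\Bigr)^{\eps q'}\int_{Q(z,r_i)}U_i^{p'}\,d\tau\;d\tau(z)\preceq1\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beyond}]
The first assertion is Proposition~\ref{pr:L1}. From now on we assume that $y=(\delta_k^{-a}\mu(B_k))_k\in\ell^{p'}$, and we put $p_1=\min\{p,1\}$. Thus $xy\in\ell^{p_1}$ for every $x\in\ell^p$.

\smallskip
(i) With $x_k=\delta_k^a\sup_{B_k}|f|$ we have
\[
\delta_j^b\sup_{B_j}|Tf|\preceq\sum_k\delta_j^b\,d(\zeta_j,\zeta_k)^{-N}x_ky_k\;.
\]
Let $q_1=\max\{q,p_1\}$ and $1/u=1/q-1/q_1$. By hypothesis we can choose $b_1$ with $\max\{N,n/q_1\}<b_1<b-n/u$. The columns of the matrix $\delta_j^{b_1}d(\zeta_j,\zeta_k)^{-N}$ are bounded in $\ell^{q_1}$ by Lemma~\ref{lm:int}, so this matrix maps $\ell^{p_1}$ to $\ell^{q_1}$. Since $(\delta_j^{b-b_1})\in\ell^u$, H\"older's inequality concludes the proof.

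\smallskip
For the other cases we use an integral representation. Given a measurable function $\phe$, let $x_k=\int_{B_k}|\phe|\,d\tau$ and $\|\phe\|_{(p)}=\|x\|_{\ell^p}$. When this is finite, put
\[
f_\phe=\int_DK_{M-n-1}(\cdot,\zeta)\,\phe(\zeta)\,\delta(\zeta)^{M-a}\,d\tau(\zeta)\;.
\]
Theorem~\ref{th:kernel} and Lemma~\ref{lm:schur} for $\Gamma_{a,M-a}$ give $\|f_\phe\|_{p,\alpha}\preceq\|\phe\|_{(p)}$. If $p\ge1$, then $\|\phe\|_{(p)}\preceq\|\phe\|_{L^p(\tau)}$. Every $f\in A^p(D,\alpha)$ belongs to $A^2(D,M-n-1)$, so $f=f_\phe$ with $\phe=\delta^af$ and $\|\phe\|_{(p)}\preceq\|f\|_{p,\alpha}$. Since $y\in\ell^{p'}$, Fubini's theorem gives, for bounded $G$,
\begin{equation}\label{eq:Lambda}
\int_Df_\phe\,\overline G\,d\mu=\int_D\phe\,\overline{\Lambda G}\,d\tau\;;\qquad\text{in particular}\quad Tf_\phe(z)=\int_D\phe\,\overline{\Lambda K_z}\,d\tau\;.
\end{equation}

\smallskip
(ii) and (iii). Here $b=N$ and $q\ge p_1$. As in \cite{WW}, we freeze one factor at $\zeta$. Put
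\[
S\phe(z)=\int_DK(z,\zeta)\,\phe(\zeta)\,\overline{\Lambda1(\zeta)}\,d\tau(\zeta)\;.
\]
We have $\sup_{B_k}|\Lambda1|\preceq(\Gamma_{M-a,a}y)_k$, and this sequence is in $\ell^{p'}$. Hence $\int_D|\phe\,\Lambda1|\,d\tau\preceq\|\phe\|_{(p)}$. Choose $0<\kappa\le1/4$ with $a-\kappa>n/p$. By Lemma~\ref{lm:holder}, the sequence $\bigl(\delta_j^N\sup_{B_j}|Tf_\phe-S\phe|\bigr)_j$ is dominated by a multiple of
\[
\Gamma_{N,\kappa}\bigl(y\cdot\Gamma_{a-\kappa,M-a}\,x+x\cdot\Gamma_{M-a-\kappa,a}\,y\bigr)\;.
\]
By Lemma~\ref{lm:schur}, both products are in $\ell^{p_1}$, and $\Gamma_{N,\kappa}$ maps $\ell^{p_1}$ to $\ell^q$. So $\|Tf_\phe-S\phe\|_{q,\gamma}\preceq\|\phe\|_{(p)}$. It follows that $T$ is continuous if and only if $\|S\phe\|_{q,\gamma}\preceq\|\phe\|_{(p)}$. When $p>1$, it is also equivalent to use $\|\phe\|_{L^p(\tau)}$ on the right.

Assume \eqref{eq:log}. If $p\le1$, then $|\Lambda1|\preceq(\log(2+1/\delta))^{-1/q}$. By Lemma~\ref{lm:int}.(i), the matrix $\delta_j^Nd(\zeta_j,\zeta_k)^{-N}\sup_{B_k}|\Lambda1|$ has columns bounded in $\ell^q$, so it maps $\ell^p$ to $\ell^q$. If $1<p<q$, apply Lemma~\ref{lm:hedberg} with $\Phi_i=|\Lambda1|$. In both cases $S$ is bounded.

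Conversely, let $S$ be bounded. Since $\Lambda1\in L^{p'}(\tau)$, we need only prove \eqref{eq:log} for small $r$. Let $Q$ be one of the sets in \eqref{eq:log}, let $\phe$ be supported in $Q$, and fix $w\in Q$. For $\delta(z)\ge r$, Lemma~\ref{lm:holder} gives
\[
\Bigl|S\phe(z)-K(z,w)\int_D\phe\,\overline{\Lambda1}\,d\tau\Bigr|\preceq\frac{r^\kappa}{d(z,w)^{N+\kappa}}\,\|\phe\|_{(p)}\;.
\]
By \eqref{eq:vol}, the right-hand side has norm $\preceq\|\phe\|_{(p)}$ in $L^q(\{\delta\ge r\},\nu_\gamma)$. Lemma~\ref{lm:lower}.(ii) then yields
\[
\bigl(\log(1/r)\bigr)^{1/q}\Bigl|\int_D\phe\,\overline{\Lambda1}\,d\tau\Bigr|\preceq\|\phe\|_{(p)}\;.
\]
This implies \eqref{eq:log}: by duality if $p>1$, and by taking $\phe$ supported in a single $B_k$ if $p\le1$. So (ii) is proved.

In case (iii) we have $\gamma=\beta$. By duality, $S\colon L^p(\tau)\to L^1(\nu_\beta)$ is bounded if and only if $\psi\mapsto P_\beta\psi\cdot\Lambda1$ maps $L^\infty$ into $L^{p'}(\tau)$; such a map is automatically bounded by the closed graph theorem. It remains to see that $P_\beta L^\infty$ is the Bloch space. One inclusion follows from the gradient estimate in Theorem~\ref{th:kernel}. The other follows from Lemma~\ref{lm:bell}, because Bloch functions grow at most logarithmically.

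\smallskip
(iv) Here $1<p<q$, and we take $\rho$ and $\td$ smooth. All polynomials are holomorphic of degree less than $2n$, and it is enough to consider radii $\preceq R_0$. We start with three observations.

First, by \eqref{eq:dil} and Cauchy's estimates,
\begin{equation}\label{eq:poly}
|\nabla^jP(w)|\preceq R^{-j}\bigl(1+e(w,\zeta)/R\bigr)^{2n}\|P\|_{\zeta,R}\;.
\end{equation}
In particular, $\|P\|_{\zeta,R}\approx\|P\|_{x,r}$ when $R\approx r$ and $e(\zeta,x)\preceq r$. For each $x$ and $r$ we fix an Auerbach basis $\{P_l\}$ for the norm $\|\cdot\|_{x,r}$. Thus $\|P_l\|_{x,r}=1$, and the coefficients of any $P$ in this basis are at most $\|P\|_{x,r}$.

Second, assume the first inequality in \eqref{eq:TP}, and let $\delta(\zeta)\le R$. Since $M>a+c+2n$, summing over dyadic shells gives
\begin{equation}\label{eq:rem}
|G|\preceq\Bigl(\frac{d(\cdot,\zeta)}R\Bigr)^n+\Bigl(\frac{d(\cdot,\zeta)}R\Bigr)^{2n}\quad\Longrightarrow\quad|\Lambda G(\zeta)|\preceq\frac{\delta(\zeta)^{c+n}}{R^n}\;.
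\end{equation}

Third, let $R=d(\zeta,z)$, and let $P_{z,\zeta}$ be the Taylor polynomial of $K_z$ at $\zeta$ of degree $2n-1$. We claim that, for a fixed small $\eps$,
\begin{equation}\label{eq:taylor}
\|P_{z,\zeta}\|_{\zeta,R}\preceq R^{-N}\;,\qquad|K_z-P_{z,\zeta}|\preceq R^{-N}\Bigl(\frac{e(\cdot,\zeta)}R\Bigr)^n\quad\text{on }D\cap E(\zeta,\eps R)\;.
\end{equation}
By \cite{E}, the kernel $\widetilde K$ of the weight $\td^\beta$ is smooth on $\overline D\times\overline D$ away from the boundary diagonal. Near that diagonal it has the form $A_1\Psi^{-N}+A_2\log\Psi+A_3$. Here the $A_i$ are smooth, and $\Psi$ is a smooth almost sesquianalytic extension of $-\rho$, with $\operatorname{Re}\Psi>0$ and $|\Psi|\approx d$ on $D\times D$.

The same description holds for $K$. Indeed, $\omega=\td^\beta-\delta^\beta$ has compact support, and the reproducing property gives $K=\widetilde K+\widetilde K\omega\widetilde K+\widetilde K\omega K\omega\widetilde K$ in the sense of composition of kernels. So $K-\widetilde K$ is smooth on $\overline D\times\overline D$.

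Now \eqref{eq:taylor} is immediate if $R$ is not small. If $R$ is small, rescale $E(\zeta,R)$ to unit size, with coordinate $v$. The differential of $\Psi(\cdot,z)$ at $\zeta$ is $-\de\rho(\zeta)+O(|\zeta-z|)$. Hence, as a function of $v$, $\Psi(\cdot,z)/R$ has bounded derivatives of all orders, and it has modulus $\approx1$ near $v=0$. So $R^NK_z$ extends to a fixed neighborhood of $v=0$ with bounded derivatives. Taylor's formula, together with $|v|^2\preceq e(\cdot,\zeta)/R$, gives \eqref{eq:taylor}.

\smallskip
\emph{Sufficiency of \eqref{eq:TP}.} Put $\Theta_R(\zeta)=\sup\{|\Lambda P(\zeta)|\mid\|P\|_{\zeta,R}\le1\}$, and again let $R=d(\zeta,z)$. By \eqref{eq:poly} and \eqref{eq:taylor}, the difference $K_z-P_{z,\zeta}$ is the sum of two terms. One is $R^{-N}$ times a function as in \eqref{eq:rem}. The other is the restriction of $K_z$ to $D\setminus E(\zeta,\eps R)$.

On $D\setminus E(\zeta,\eps R)$ we have $d(\cdot,\zeta)\succeq R+d(\cdot,z)$. Choose $a_0$ with $n/q<a_0<\min\{a,b\}$. Then $\delta(z)^b|K_z|\preceq\delta(z)^{a_0}d(\cdot,z)^{-a_0-c}$, and the first inequality in \eqref{eq:TP} gives
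\[
\int_Dd(\cdot,z)^{-a_0-c}\bigl(R+d(\cdot,z)\bigr)^{-M}d\mu\preceq R^{a-a_0-M}\;.
\]
Altogether,
\[
\delta(z)^b|\Lambda K_z(\zeta)|\preceq\Bigl(\frac{\delta(z)}R\Bigr)^bR^{-c}\,\Theta_R(\zeta)+\Gamma_{b,c+n}(z,\zeta)+\Gamma_{a_0,M-a}(z,\zeta)\;.
\]
The last two kernels map $L^p(\tau)$ to $L^q(\tau)$ by Lemma~\ref{lm:schur}. To the first we apply Lemma~\ref{lm:hedberg} with $\Phi_i=r_i^{-c}\Theta_{r_i}$. Since $\Theta_R$ is nonincreasing in $R$ and $c>0$, we have $U_i\preceq\Phi_i$. A nonempty $Q(z,r_i)$ lies in some $Q(x,r)$ with $x\in\de D$ and $r\approx r_i$, and there $\Theta_{r_i}\preceq\sum_l|\Lambda P_l|$. So the hypothesis of the lemma follows from the second inequality in \eqref{eq:TP}. By \eqref{eq:Lambda}, $T$ is continuous.

\smallskip
\emph{Necessity of \eqref{eq:TP}.} The first inequality is Proposition~\ref{pr:nec}.(i). For the second, fix $x\in\de D$ and $0<r\le R_0$. Choose $z$ with $\delta(z)\approx r$ and $Q(x,r)\subset Q_z$, and let $\|P\|_{x,r}\le1$.

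By \eqref{eq:chi}, \eqref{eq:poly} and Lemma~\ref{lm:bell} with $k=n$, we can write $\chi_zP=P_\beta\psi$ with $|\psi|\preceq(\delta/r)^n(1+d(\cdot,x)/r)^{2n-L}$. We have $|Tf|\preceq\|f\|_{p,\alpha}\delta^{-b}$ and $c+n>n$. So \eqref{eq:pair} and \eqref{eq:vol} give
\[
\Bigl|\int_Df\,\overline{\chi_zP}\,d\mu\Bigr|\preceq r^c\|f\|_{p,\alpha}\;.
\]
By \eqref{eq:Lambda} and duality,
\begin{equation}\label{eq:chiP}
\|\Lambda(\chi_zP)\|_{L^{p'}(\tau)}\preceq r^c\;.
\end{equation}

It remains to remove the factor $\chi_z$. For $\zeta\in Q(x,r)$, the function $P/\chi_z$ is holomorphic and uniformly bounded on $E(\zeta,\eps\delta(z))$, by \eqref{eq:chilow}. Let $\widetilde P$ be its Taylor polynomial at $\zeta$ of degree $2n-1$. Cauchy's estimates give $\|\widetilde P\|_{x,r}\preceq1$. The Schwarz lemma, \eqref{eq:dil} and \eqref{eq:poly} show that $P-\chi_z\widetilde P$ satisfies the hypothesis of \eqref{eq:rem} with $R=r$. Expanding $\widetilde P$ in the basis $\{P_l\}$, we get
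\[
|\Lambda P(\zeta)|\preceq\sum_l|\Lambda(\chi_zP_l)(\zeta)|+r^{-n}\delta(\zeta)^{c+n}\qquad\text{for }\zeta\in Q(x,r)\;.
\]
By \eqref{eq:chiP} and \eqref{eq:vol}, the right-hand side has norm $\preceq r^c$ in $L^{p'}(Q(x,r),\tau)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unw}]
For $\alpha=\beta=\gamma=0$ we have $c=(n+1)(1-1/q)$. If $q>1$, then $c>n/q'$, so \eqref{eq:range} holds and Theorem~\ref{th:main} applies. If $q<1$, then $c<-n(1/q-1)$, and Theorem~\ref{th:beyond}.(i) applies. If $q=1$, then $c=0$, and we use parts (ii) and (iii) of Theorem~\ref{th:beyond}.
\end{proof}

\end{document}
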